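# Finite or Undecidable: A Dichotomy for Higher-order Horn Clauses Modulo Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which background theories make the satisfiability of *higher-order constrained Horn clauses* (HoCHC) decidable. The classification covers every fragment of linear integer, linear rational or non-linear real arithmetic that contains the order, and every ω-categorical theory. In each case HoCHC is decidable if the background structure has an endomorphism with finite image, and undecidable otherwise. The main tool is a bootstrapping construction, which obtains an unbounded workspace even when no constraint expresses that two values differ. The dichotomy can fail if one transcendental constant is admitted. We also classify the decidable fragments by parameter types over equality, dense order, and integer gap-order and periodicity constraints. There is a largest one, *monadic HoCHC*, and its complexity is not primitive recursive.

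## I. Introduction

Cathcart Burn, Ong and Ramsay [1] proposed HoCHC as a logical setting for safety verification of functional programs. Ong and Wagner [2] proved that it has a refutationally complete proof system and that satisfiability is independent of the choice of semantics. For illustration, take a program that records an increasing stream of inputs in a closure:

```
letrec loop seen hi =
  let n = read () in
  if n > hi then (assert (not (seen n));
                  loop (λx. x = n || seen x) n)
in loop (λx. false) 0
```

**Example 1.** The assertion never fails if and only if the following clauses are satisfiable over the integers, where Empty has no defining clause.

$$
\begin{aligned}
x=n\lor f\,x&\;\to\;\mathrm{Ins}\,f\,n\,x\\
h<n\land \big(f\,n\lor \mathrm{Err}\,(\mathrm{Ins}\,f\,n)\,n\big)&\;\to\;\mathrm{Err}\,f\,h\\
h=0\land\mathrm{Err}\;\mathrm{Empty}\;h&\;\to\;\mathrm{false}
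\end{aligned}
$$

Refutational completeness guarantees that errors are found. To certify all safe programs in a class, one needs decidability. Two decidable fragments are given in [2]: higher-order Datalog, and a fragment of integer arithmetic with non-strict comparisons. Both are solved by passing to finite background structures, and neither includes Example 1.

*Which background theories make HoCHC decidable? Must they be finite in disguise?*

**a) A Dichotomy for Background Theories.** Call a structure *essentially finite* if it has an endomorphism with finite image. Write HoCHC(𝒜) for the satisfiability problem over 𝒜.

**Theorem 2 (Dichotomy).** *Let 𝒜 have finitely many relations, including equality, and suppose that one of the following holds.*

1. *Its domain is ℤ, and its relations include ≤ and are definable in Presburger arithmetic.*
2. *Its domain is ℝ, and its relations include ≤ and are definable without parameters in the ordered field of reals.*
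3. *Its domain is ℚ, and its relations include ≤ and are definable in (ℚ; +, <, 1).*
4. *It is countable and ω-categorical.*

*If 𝒜 is essentially finite, then HoCHC(𝒜) is decidable. Otherwise the halting problem reduces to its complement.*

So, among these theories, the finite-domain method of [2] succeeds whenever any method does. Constraints need not be closed under negation, and this is the source of the difficulty. A simulation of counters needs many values that are known to be distinct, but distinctness may not be expressible. We overcome this by a program that uses a few distinct values to compute a constraint forcing more values apart, imposes that constraint, and starts again.

**b) A Boundary of the Dichotomy.** The statement is false for arbitrary structures. We give a family of linear real constraints with one threshold α that is essentially finite only for rational α. HoCHC is undecidable for every irrational algebraic α, but decidable for some computable transcendental α.

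**c) The Largest Decidable Class of Types.** One can keep an infinite theory and restrict the types instead. A type is *finite* if the type ι of individuals does not occur in it. It is *unary* if exactly one of its arguments has type ι and the others have finite types. The *monadic* types are ι, the finite types and the unary types. A set of types is *closed* if it contains ι and the argument types of its members.

**Theorem 3 (Types).** *Let 𝒜 be one of the following structures with equality.*

1. *(ℕ; ≠).*
2. *(ℚ; <, ≤, ≠) with comparisons against finitely many constants.*
3. *ℤ with <, ≠ and finitely many relations of the forms $x+d\le y$ with $d\ge0$, $x\le d$, $d\le x$, $x\equiv d \pmod e$ and $x-y\equiv d\pmod e$.*

*Let T be closed. HoCHC(𝒜), restricted to predicates with parameter types in T, is decidable if and only if all types in T are monadic. It is not primitive recursive if $(\iota\to o)\in T$.*

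Predicates may have any number of parameters, and the shape of clauses is unrestricted. In particular, Example 1 lies in a decidable fragment.

**Outline.** Sec. II fixes notation. Sec. III treats theories that can express distinctness, and Sec. IV presents the bootstrapping construction. Sec. V applies it to arithmetic, and Sec. VI proves Theorem 3. Related work and open questions follow in Secs. VII and VIII. Routine proofs are in the Appendix.

## II. Technical Preliminaries

### A. Higher-order Constrained Horn Clauses

**Assumption.** *Σ is a finite relational signature with equality, and 𝒜 is a Σ-structure with non-empty domain A.* Constants and functions are represented by their graphs.

Types are given by $\tau::=\iota\mid\rho$ and $\rho::=o\mid\tau\to\rho$. We interpret ι by the discretely ordered set $A$, $o$ by $\{0<1\}$, and arrow types by sets of monotone functions. *Terms* are simply typed λ-terms built from variables, Σ, predicate symbols, ∧, ∨ and $\exists_\tau$. *Formulas* are terms of type $o$.

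A *program* Π consists of one equation $R\,\bar x=F_R$ for each of finitely many predicate symbols. The *parameters* $\bar x$ are distinct and include the free variables of the formula $F_R$. The right-hand sides define a monotone operator $T_\Pi$ on interpretations, whose least fixed point is the *least model*.

We write true for $\exists x.\,x=x$, and false for a predicate defined by false = false. The terms ⊤ and ⊥ are $\lambda\bar x.\,$true and $\lambda\bar x.\,$false.

A *problem* is a program together with a closed formula $G$, the *goal*. It stands for the universal closures of $F_R\to R\,\bar x$, together with $\neg G$. Problems and finite sets of clauses in the format of [2] are intertranslatable without leaving a closed set of parameter types (Appendix A).

**Theorem 4 (Ong and Wagner [2]).** *The following are equivalent for a problem over 𝒜.*

1. *It is unsatisfiable in the standard semantics.*
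2. *It is unsatisfiable in Henkin semantics.*
3. *Its goal holds in the least model.*
4. *Its clauses have a resolution refutation. The proof rules depend on 𝒜 only through the requirement that a finite conjunction of Σ-atoms be satisfiable in 𝒜.*

Our reductions have a common form. Their predicates are divided into *auxiliary* and *main* ones, and auxiliary equations mention no main predicate. A *call* is a main predicate together with values for its parameters.

**Lemma 5 (Tail calls).** *Let V be a directed graph whose vertices are calls, and let $V_0\subseteq V$. Suppose that, under every interpretation giving the auxiliary predicates their least values, the right-hand side at $v\in V$ holds exactly when $v\in V_0$ or some successor of v holds. Then $v\in V$ holds in the least model if and only if $V_0$ is reachable from v.*

### B. Essentially Finite Theories

Let CSP(𝒜) be the class of finite Σ-structures that have a homomorphism to 𝒜. It determines which conjunctions of atoms are satisfiable. By Theorem 4, it therefore determines HoCHC(𝒜).

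**Definition 6.** A structure $X\in\mathrm{CSP}(\mathcal A)$ is *incompressible* if every homomorphism $X\to\mathcal A$ is injective.

**Lemma 7.**

1. *Let Y be a finite substructure of 𝒜, and let $h:Y\to\mathcal A$ be a homomorphism with the fewest possible values. Then the substructure induced on h(Y) is incompressible.*
2. *𝒜 is essentially finite if and only if the incompressible structures have bounded size.*

*Proof.* For (1), composing $h$ with a non-injective homomorphism on $h(Y)$ would give fewer values.

For (2), an incompressible structure injects into the image of every endomorphism. Conversely, suppose that incompressible structures have at most $m$ elements. There are finitely many isomorphism types of substructures of 𝒜 of that size. Choose a finite substructure $B$ containing a copy of each. By (1), every finite substructure of 𝒜 maps to $B$. By compactness, so does 𝒜. ∎

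Thus essential finiteness also depends only on CSP(𝒜).

**Proposition 8.** *If 𝒜 is essentially finite, then HoCHC(𝒜) is decidable.*

*Proof.* The substructure induced on the finite image has the same CSP. Over it every type denotes a finite set, so the least model can be computed by iteration. ∎

## III. Chains and Apartness

A *chain* of length $m\ge1$ is a sequence $\bar a=a_0,\dots,a_{m-1}$ of distinct elements of $A$. Its *code* is the triple $(S_{\bar a},a_0,a_{m-1})$, where $S_{\bar a}=\{(a_i,a_{i+1})\mid i<m-1\}$.

Fix a two-counter machine 𝖬, started with both counters zero. Halting of such machines is undecidable [3]. For each state $q$ we define a predicate $C_q\,S\,z\,x_1\,x_2$ as follows. Instructions on the second counter are treated symmetrically.

| Instruction at $q$ | Right-hand side |
|---|---|
| increment counter 1 and go to $q'$ | $\exists y.\ S\,x_1\,y\land C_{q'}\,S\,z\,y\,x_2$ |
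| if counter 1 is zero go to $q'$, else decrement it and go to $q''$ | $(x_1=z\land C_{q'}\,S\,z\,x_1\,x_2)\lor\exists y.\ S\,y\,x_1\land C_{q''}\,S\,z\,y\,x_2$ |
| halt | true |

Put $\mathrm{Halt}\,S\,z=C_{q_0}\,S\,z\,z\,z$, where $q_0$ is the initial state.

**Lemma 9.** *For a chain $\bar a$ of length m, $\mathrm{Halt}\,S_{\bar a}\,a_0$ holds in the least model if and only if 𝖬 halts with its counters always below m.*

*Proof.* Recursive calls leave $S$ and $z$ unchanged. When $a_i$ is read as the number $i$, the equations define reachability of a halting state through configurations with counters below $m$. ∎

It remains to supply Halt with arbitrarily long chains, and with nothing else. This is easy when distinctness can be expressed.

**Definition 10.** Let $\varphi(x,y)$ be a positive existential first-order formula. A *φ-sequence* is a sequence with $\varphi(a_i,a_j)$ for all $i<j$. We call φ an *apartness* if $\varphi(a,a)$ never holds and there are arbitrarily long φ-sequences.

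**Proposition 11.** *If 𝒜 has an apartness, then HoCHC(𝒜) is undecidable, already with parameter types ι, $\iota\to o$ and $\iota\to\iota\to o$.*

*Proof.* Add the main predicate

$$
\begin{aligned}
\mathrm{Grow}\,S\,z\,l\,N=\ &\mathrm{Halt}\,S\,z\ \lor\ \exists y.\ N\,y\ \land\\
&\mathrm{Grow}\,\big(\lambda uv.\,S\,u\,v\lor(u=l\land v=y)\big)\,z\,y\,\big(\lambda v.\,N\,v\land\varphi(y,v)\big)
\end{aligned}
$$

and the goal $\exists z.\ \mathrm{Grow}\,\bot\,z\,z\,(\lambda v.\,\varphi(z,v))$.

Every non-empty φ-sequence $\bar a$ is a chain. Associate with it the call of Grow at its code and at the set $\{v\mid\varphi(a_i,v)\text{ for all }i\}$. The successors of this call belong to the φ-sequences that extend $\bar a$ by one element. By Lemmas 5 and 9, the goal holds exactly when 𝖬 halts. ∎

**Corollary 12.** *A countable ω-categorical structure that is not essentially finite has an apartness.*

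*Proof.* By the Ryll-Nardzewski theorem, there are finitely many inequivalent formulas in two variables. Let φ be the disjunction of all irreflexive positive existential ones.

Let $a\ne b$ lie in an incompressible substructure $X$. The statement "some homomorphism $X\to\mathcal A$ sends $a$ to $x$ and $b$ to $y$" is positive existential, irreflexive, and true of $(a,b)$. So every enumeration of $X$ is a φ-sequence. By Lemma 7 and its proof, such $X$ can be arbitrarily large. ∎

## IV. Bootstrapping

An arithmetic theory can fail to be essentially finite and still have no apartness (Sec. V-D). We now replace the single formula φ by a sequence of constraints that the program itself computes. *Elementary* means bounded by a tower of exponentials of fixed height.

**Theorem 13 (Bootstrapping).** *Suppose that from $m\ge1$ one can compute, in elementary time, an incompressible structure $X_m$ with more than m elements. Then the halting problem reduces to the complement of HoCHC(𝒜).*

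**Outline of the Proof.**

- **(S1)** A chain of length $m$ supports exact counting up to any fixed tower of exponentials in $m$.
- **(S2)** With these numbers, a program computes $X_m$ and guesses a homomorphism $X_m\to\mathcal A$. Its values form a longer chain.
- **(S3)** The new chain has a code of the same type as the old one, so a single program can repeat the step indefinitely.

### A. Counting at Higher Types

Step (S1) adapts the counting modules of Jones [4]; see also [5]. Fix a chain $\bar a$ of length $m$ with code $(S,z,l)$. In the rest of Sec. IV, every new predicate has $S,z,l$ as its first three parameters. We display them only for the predicate Boot below.

Let $\beta=o\to o\to o$, with $\mathsf{tt}=\lambda uv.\,u$ and $\mathsf{ff}=\lambda uv.\,v$. For terms of type β, abbreviate

$$
\begin{aligned}
\text{if }b\text{ then }M\text{ else }N&:=\lambda uv.\,b\,(M\,u\,v)\,(N\,u\,v),\\
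\mathsf{not}\,b&:=\lambda uv.\,b\,v\,u,\\
\mathsf{xor}\,b\,c&:=\text{if }b\text{ then }\mathsf{not}\,c\text{ else }c.
\end{aligned}
$$

These are negation-free terms with the expected behaviour on $\mathsf{tt}$ and $\mathsf{ff}$.

Put $\sigma_0=\iota\to o$ and $\sigma_{k+1}=\sigma_k\to\beta$. Put $n_0=m$ and $n_{k+1}=2^{n_k}$. At type $\sigma_0$, the set $\{a_i\}$ *represents* $i$. At type $\sigma_{k+1}$, a function $f$ represents $j<n_{k+1}$ if, whenever $r$ represents $i<n_k$, the value $f\,r$ is $\mathsf{tt}$ or $\mathsf{ff}$ according as bit $i$ of $j$ is 1 or 0.

We define the following auxiliary predicates. Equations at type β are read with two further parameters of type $o$.

$$
\begin{aligned}
\mathrm{Lt}\,x\,y&=S\,x\,y\lor\exists w.\ S\,x\,w\land\mathrm{Lt}\,w\,y\\
\mathrm{Zero}_0\,y&=(y=z)\\
\mathrm{Succ}_0\,p\,y&=(\exists x.\ p\,x\land S\,x\,y)\lor(p\,l\land y=z)\\
\mathrm{Eq}_0\,p\,q\,u\,v&=\exists xy.\ p\,x\land q\,y\land\big((x=y\land u)\lor((\mathrm{Lt}\,x\,y\lor\mathrm{Lt}\,y\,x)\land v)\big)\\[4pt]
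\mathrm{All}_k\,f\,r\,r'&=\text{if }\mathrm{Eq}_k\,r\,r'\text{ then }\mathsf{tt}\text{ else if }f\,r\text{ then }\mathrm{All}_k\,f\,(\mathrm{Succ}_k\,r)\,r'\text{ else }\mathsf{ff}\\
\mathrm{Zero}_{k+1}\,r&=\mathsf{ff}\\
\mathrm{Succ}_{k+1}\,f\,r&=\mathsf{xor}\,(f\,r)\,(\mathrm{All}_k\,f\,\mathrm{Zero}_k\,r)\\
\mathrm{Eq}_{k+1}\,f\,g&=\text{if }e\,\mathrm{Zero}_k\text{ then }\mathrm{All}_k\,e\,(\mathrm{Succ}_k\,\mathrm{Zero}_k)\,\mathrm{Zero}_k\text{ else }\mathsf{ff}
\end{aligned}
$$

In the last line, $e$ abbreviates $\lambda r.\,\mathsf{not}\,(\mathsf{xor}\,(f\,r)\,(g\,r))$.

**Lemma 14.** *In the least model, $\mathrm{Zero}_k$ represents 0. If r and r′ represent i and i′ at type $\sigma_k$, then $\mathrm{Succ}_k\,r$ represents $i+1 \bmod n_k$, and $\mathrm{Eq}_k\,r\,r'$ is $\mathsf{tt}$ if $i=i'$ and $\mathsf{ff}$ otherwise.*

*Proof.* The $a_i$ are distinct, so Lt is their strict order by index. This gives the case $k=0$.

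Assume the claim for $k$, and let $f$ represent a number at type $\sigma_{k+1}$. By induction on $(i'-i)\bmod n_k$, the value $\mathrm{All}_k\,f\,r\,r'$ is $\mathsf{tt}$ if all bits in the cyclic interval $[i,i')$ are 1, and $\mathsf{ff}$ otherwise. The interval is empty when $i=i'$.

Hence $\mathrm{Succ}_{k+1}$ flips exactly those bits below which all bits are 1, which is binary increment. Likewise, $\mathrm{Eq}_{k+1}$ compares bit 0 and then all remaining bits. ∎

### B. Building a Longer Chain

Write the domain of $X_m$ as $\{0,\dots,N-1\}$. We use a deterministic register machine, the *builder*, which can reset a register, increment a register, and branch on equality of two registers. It also has output instructions, which display the contents of named registers. Started with $m$ in its first register and 0 elsewhere, it outputs, in this order:

1. $\mathsf{new}(i)$, once for each $i<N$;
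2. $\mathsf{assert}_P(\bar\imath)$, for each $P\in\Sigma$ and each tuple $\bar\imath$ in the relation $P$ of $X_m$;
3. $\mathsf{link}(i,i+1)$, for each $i<N-1$;
4. $\mathsf{stop}(0,N-1)$, after which it terminates.

Register machines simulate Turing machines with register contents elementary in the running time [3]. We can therefore fix a builder and a number $k$ such that, for every $m\ge1$, all register contents stay below $n_k$.

For each state $q$ of the builder, introduce a main predicate $B_q\,\bar r\,Z\,S'$. The parameters $\bar r$, of type $\sigma_k$, hold the registers. The parameter $Z:\sigma_k\to\iota\to o$ is an array of guessed individuals, and $S':\iota\to\iota\to o$ accumulates the new chain. In the table, parameters are passed on unchanged except as shown in brackets, and $q'$ is the next state.

| Instruction at $q$ | Right-hand side |
|---|---|
| $r:=0$ | $B_{q'}[r:=\mathrm{Zero}_k]$ |
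| $r:=r+1$ | $B_{q'}[r:=\mathrm{Succ}_k\,r]$ |
| if $r=r'$ go to $q'$, else to $q''$ | $\mathrm{Eq}_k\,r\,r'\,B_{q'}\,B_{q''}$ |
| $\mathsf{new}(r)$ | $\exists x.\ B_{q'}[Z:=\lambda sy.\,\mathrm{Eq}_k\,s\,r\,(y=x)\,(Z\,s\,y)]$ |
| $\mathsf{assert}_P(r_1,\dots,r_a)$ | $\exists\bar y.\ \bigwedge_j Z\,r_j\,y_j\land P\,\bar y\land B_{q'}$ |
| $\mathsf{link}(r,r')$ | $B_{q'}[S':=\lambda uv.\,S'\,u\,v\lor(Z\,r\,u\land Z\,r'\,v)]$ |
| $\mathsf{stop}(r,r')$ | $\exists uv.\ Z\,r\,u\land Z\,r'\,v\land\mathrm{Boot}\,S'\,u\,v$ |

Two further main predicates start a round and measure the current chain. Here $q_{\mathrm{in}}$ is the builder's initial state.

$$
\begin{aligned}
\mathrm{Boot}\,S\,z\,l&=\mathrm{Halt}\,S\,z\lor\mathrm{Load}\,z\,(\mathrm{Succ}_k\,\mathrm{Zero}_k)\\
\mathrm{Load}\,x\,r&=(x=l\land B_{q_{\mathrm{in}}}\,r\,\mathrm{Zero}_k\cdots\mathrm{Zero}_k\,\bot\,\bot)\lor\exists y.\ S\,x\,y\land\mathrm{Load}\,y\,(\mathrm{Succ}_k\,r)
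\end{aligned}
$$

A call is *legal* if its first three arguments code a chain $\bar a$, of length $m$ say, and it has one of the following forms.

- It is a call of Boot.
- It is $\mathrm{Load}\,a_i\,r$, where $r$ represents $i+1$.
- It is $B_q\,\bar r\,Z\,S'$, where $q$ and $\bar r$ represent a configuration in the builder's run on $m$. In addition, there is a map $h$ from the indices announced so far by $\mathsf{new}$ into $A$ such that:
  - $Z\,s=\{h(i)\}$ whenever $s$ represents an announced index $i$;
  - $h$ satisfies all assertions output so far;
  - $S'$ consists of the pairs $(h(i),h(j))$ for the links $(i,j)$ output so far.

**Lemma 15.** *The legal calls form a graph as in Lemma 5, with $V_0$ the calls of Boot at which Halt holds. From the call of Boot at any chain, a call of Boot at a longer chain is reachable.*

*Proof.* Boot leads to Load at $a_0$. Load walks along the chain and enters the builder with a representative of $m$. By Lemma 14, each of the first three instructions leads to exactly the call for the next configuration.

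At $\mathsf{new}$, each choice of $x\in A$ gives a successor, which extends $h$ at the new index. By Lemma 14, the earlier entries of $Z$ are unaffected. At $\mathsf{assert}_P(\bar\imath)$, there is one successor if $P(h(\bar\imath))$ holds and none otherwise. At $\mathsf{link}$, the required pair is added to $S'$. All these successors are legal.

At $\mathsf{stop}$, the map $h$ is a homomorphism $X_m\to\mathcal A$, and so is injective. The only successor is the call of Boot at the code of $h(0),\dots,h(N-1)$, which is a chain of length $N>m$.

Finally, a homomorphism $X_m\to\mathcal A$ exists. Choosing its values at the $\mathsf{new}$ instructions gives a path that passes every assertion. ∎

### C. Concluding Undecidability

*Proof of Theorem 13.* Take the goal $\exists z.\ \mathrm{Boot}\,\bot\,z\,z$, which ranges over chains of length 1. By Lemma 15, it reaches Boot only at chains, and at arbitrarily long ones. By Lemmas 5 and 9, it holds exactly when 𝖬 halts. ∎

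The following form of the theorem does not require explicit incompressible structures.

**Corollary 16.** *Suppose that CSP(𝒜) is decidable in elementary time. Suppose also that there is an elementary function E such that, for each $m\ge1$, some substructure of 𝒜 of size at most E(m) has no homomorphism to 𝒜 with at most m values. Then the halting problem reduces to the complement of HoCHC(𝒜).*

*Proof.* By Lemma 7(1), some incompressible structure has between $m+1$ and $E(m)$ elements. A structure is incompressible exactly when it lies in CSP(𝒜) and no structure obtained by identifying two of its elements does. Exhaustive search thus finds one in elementary time. ∎

## V. Arithmetic Theories

Presburger arithmetic and the theory of real closed fields admit quantifier elimination in elementary time [6], [7]. This gives the first hypothesis of Corollary 16. For the second, we show that a homomorphism with few values on a suitable finite set yields an endomorphism with finite image. Since ≤ is among the relations, homomorphisms are monotone.

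### A. Integers

**Lemma 17.** *If 𝒜 is as in Theorem 2(1) and is not essentially finite, then it satisfies the second hypothesis of Corollary 16.*

*Proof.* Call two integers *n-similar* if they are equal, both greater than $n$, or both less than $-n$. Extend this to tuples coordinatewise. Let $f(n)$ be the least $n'>n$ such that every tuple of every relation of 𝒜 is $n$-similar to a tuple of the same relation with entries in $[-n',n']$.

There are finitely many similarity classes, so $f$ is total. It is Presburger-definable, so its graph is semilinear [8], and hence $f$ grows at most linearly. Fix an integer $C\ge2$ with $f(n)\le Cn$ for all $n\ge1$.

Let $Y=[-C^m,C^m]$, and suppose that a homomorphism $h:Y\to\mathcal A$ has at most $m$ values. By monotonicity, at most $m-1$ pairs $\{j,j+1\}$ have $h(j)\neq h(j+1)$. The $m$ sets

$$\{x\mid C^i<|x|\le C^{i+1}\}\qquad(0\le i<m)$$

are disjoint, so one of them contains no such pair. For the corresponding $n=C^i$, the map $h$ is constant on $(n,Cn]$ and on $[-Cn,-n)$.

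Let $g:\mathbb Z\to\mathbb Z$ agree with $h$ on $[-Cn,Cn]$ and be constant above $n$ and below $-n$. Given a tuple $t$ in a relation $P$, choose an $n$-similar $t'\in P$ with entries in $[-Cn,Cn]$. Then $g(t)=h(t')\in P$. So $g$ is an endomorphism with finite image, a contradiction. ∎

### B. Reals

**Lemma 18.** *If 𝒜 is as in Theorem 2(2) and is not essentially finite, then it satisfies the second hypothesis of Corollary 16.*

*Proof.* After a definable increasing bijection, we may take the domain to be $(0,1)$. Fix $m$ and put

$$\Delta=\{p\in[0,1]^m\mid p_1\le\dots\le p_m\},$$

with the maximum norm and the conventions $p_0=0$ and $p_{m+1}=1$. The *cells* of $p$ are the non-empty intervals $(p_i,p_{i+1})$ and the singletons $\{p_i\}\subseteq(0,1)$. They partition the domain into at most $2m+1$ parts.

An *r-sample* for $p$ is a set $W\subseteq(0,1)$ with two properties.

- Each point of $W$ is one of $p_1,\dots,p_m$, or is at distance more than $r$ from all of them.
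- Whenever a product of cells meets a relation of 𝒜, it does so in a tuple with entries in $W$.

A sample meets every cell, because ≤ is reflexive. Let $a$ be the largest arity, and put $w=|\Sigma|\,a\,(2m+1)^a$. By choosing one tuple from each non-empty intersection, we see that each $p$ has an $r_p$-sample of size at most $w$ for some $r_p>0$.

*A uniform mesh.* Let $L$ be the set of $\lambda\in(0,1]$ with the following property: for every $q\in\Delta$, there are $p\in\Delta$ and $r\ge\|p-q\|+\lambda$ such that $p$ has an $r$-sample of size at most $w$.

The set $L$ is downward closed in $(0,1]$. It is also non-empty. Indeed, finitely many of the open balls with centre $p$ and radius $r_p/2$ cover Δ, and any λ at most the least of these radii has the property.

Moreover, $L$ is defined by a formula of length polynomial in $m$. Quantifier elimination expresses it by sign conditions on integer polynomials in λ, with coefficients bounded in absolute value by some $H$ elementary in $m$. By Cauchy's bound, the non-zero polynomials among them have no root in $(0,1/(H+1))$. Hence $1/D\in L$ for $D=H+2$.

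For each $q\in\Delta$ with coordinates in $\frac1D\mathbb Z$, choose $p$, $r$ and a sample witnessing $1/D\in L$. Let $Y$ be the union of these samples. Its size is at most $w(D+1)^m$, which is elementary.

*From Y to an endomorphism.* Suppose that a homomorphism $h:Y\to\mathcal A$ has at most $m$ values. Let $q^*\in\Delta$ list the maxima of its fibres, padded with 1s. By monotonicity, $h$ is constant on each set $Y\cap(q_i^*,q_{i+1}^*)$.

Round $q^*$ down to a grid point $q$, and let $p$, $r$ and $W$ be the data chosen for $q$. Then $\|p-q^*\|\le r$. By the first property of samples,

$$W\cap(p_i,p_{i+1})\subseteq(q_i^*,q_{i+1}^*).$$

So $h$ takes exactly one value on the part of $W$ in each cell of $p$. Let $g$ map the whole cell to that value.

Given a tuple $t$ in a relation $P$, the second property provides $t'\in P$ with entries in $W$ and in the same cells. Then $g(t)=h(t')\in P$. So $g$ is an endomorphism with finite image, a contradiction. ∎

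### C. The Dichotomy

*Proof of Theorem 2.* Proposition 8 gives decidability. Suppose that 𝒜 is not essentially finite. Cases (1) and (2) follow from Corollary 16 and Lemmas 17 and 18.

In case (3), interpret the same defining formulas over ℝ. Since (ℚ; +, <, 1) and (ℝ; +, <, 1) are elementarily equivalent, the CSP is unchanged, and case (2) applies.

Case (4) follows from Corollary 12 and the reduction in Proposition 11. ∎

The criterion extends to infinite supplies of constraints, such as bounds by arbitrary numerals.

**Corollary 19.** *Let Γ be any set of relations containing = and ≤, all as in one of the cases (1)–(3) of Theorem 2. Let problems present their constraints by defining formulas. Then HoCHC over Γ is decidable if and only if every finite subset of Γ containing = and ≤ gives an essentially finite structure.*

*Proof.* Necessity is Theorem 2. For sufficiency, let 𝒜 consist of =, ≤ and the relations in the given problem, interpreted over ℝ in case (3). A monotone map with finite image is a step function.

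For a finite structure $B$ and a number $s$, a first-order sentence expresses that $B$ maps to 𝒜 and that 𝒜 maps to $B$ by a step function with $s$ steps. Search for a true such sentence, and solve the problem over $B$. ∎

**Example 20.** Start with the integer constraints $x\le y$, $x\le d$ and $d\le x$, as in the arithmetic fragment of [2]. Let $c>0$ bound the absolute values of the numerals in a given problem.

- Adding $y\le x+1$ preserves decidability, since truncation to $[-c,c]$ is an endomorphism.
- Adding the single relation $J(x,y):\Leftrightarrow y=x\lor y\ge2x$ also preserves decidability. Fix $[-c,c]$, send larger numbers to $2c$, and send smaller ones to $-c$.
- Adding both gives undecidability.

For the last claim, use bounds to fix 2 and 3. Suppose that an endomorphism $g$ fixes $n-1$ and $n$, where $n\ge3$. Then $g(2n-2)\ge n$, so preservation of $J(n-1,2n-2)$ gives $g(2n-2)\ge2n-2$. Since $g(x+1)\le g(x)+1$, it follows that $g$ fixes $n+1$. Hence $g$ has infinite image.

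### D. A Boundary of the Dichotomy

For $\alpha\in[0,1]$, let $\mathcal A_\alpha$ have domain $[0,1]$ and the relations

$$x=y,\qquad x\le y,\qquad \tfrac{x}{2}\le y,\qquad\tfrac{1+x}{2}\le y,\qquad x\le\alpha.$$

None of these structures has an apartness. A positive existential formula in two variables defines a compact set. If that set misses the diagonal, it keeps a positive distance from it, which bounds the length of its sequences.

**Proposition 21.**

1. *$\mathcal A_\alpha$ is essentially finite if and only if α is rational.*
2. *HoCHC($\mathcal A_\alpha$) is undecidable for every irrational algebraic α.*
3. *HoCHC($\mathcal A_\alpha$) is decidable for some computable irrational α.*

*Proof.* (1) If α has denominator $q$, then $x\mapsto\lceil qx\rceil/q$ is an endomorphism.

Conversely, let $g$ be an endomorphism. Every $y$ equals $(d+x)/2$ for some $d\in\{0,1\}$ and $x\in[0,1]$, and then

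$$y-g(y)\le\tfrac12\,(x-g(x)).$$

Taking suprema gives $g(x)\ge x$ for all $x$, so $g$ fixes α. The same inequality shows that if $g$ fixes $y$, then it fixes $x$. Thus $g$ fixes the fractional parts of all $2^n\alpha$. For irrational α, there are infinitely many.

(2) Extend the domain, = and ≤ to ℝ, leaving the other relations inside $[0,1]$. Truncation retracts this structure onto $\mathcal A_\alpha$, so Theorem 2(2) applies.

(3) For a problem $P$, the set of α for which $P$ is unsatisfiable is upward closed, by Theorem 4. Let $v_P$ be its infimum, or 1 if it is empty. By the proof of (1), membership is uniformly decidable for rational α. So bisection computes the real $v_P$ uniformly in $P$.

Enumerate all $v_P$ and all rationals. Compute nested closed rational intervals in $(0,1)$, with positive lengths tending to zero, such that the $n$th interval omits the $n$th number. Their common point α is computable and irrational, and it differs from every $v_P$.

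To decide $P$ over $\mathcal A_\alpha$, approximate α and $v_P$ until they are separated. The problem is unsatisfiable exactly when $\alpha>v_P$. ∎

## VI. Decidable Fragments over Infinite Theories

### A. Non-monadic Types

**Proposition 22.** *If 𝒜 has an apartness and the closed set T contains a non-monadic type, then HoCHC(𝒜) with parameter types in T is undecidable.*

*Proof.* Let $\tau\in T$ be a non-monadic type of least size. Its argument types are monadic, so it has two arguments of type ι or an argument of unary type. Surplus arguments are harmless: we ignore them when storing a value, and fill them with ⊤ or an individual variable when retrieving it.

In the first case, τ can store values of types $\iota\to\iota\to o$ and $\iota\to o$, and Proposition 11 applies.

In the second case, types in $T$ can store values of types $(\iota\to o)\to o$ and $\iota\to o$. We modify the program of Proposition 11 by replacing $S_{\bar a}$ with the two parameters

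$$E_b=\lambda f.\bigvee_{i<m-1,\ i\equiv b\ (\mathrm{mod}\ 2)} f\,a_i\land f\,a_{i+1}\qquad(b=0,1).$$

The formula $E_b\,(\lambda w.\,w=u\lor w=v)$ holds exactly when $\{u,v\}=\{a_i,a_{i+1}\}$ for some $i$ of parity $b$.

Record the parities of the counters in the control state of 𝖬. From a position of parity $b$, an increment uses $E_b$ and a decrement uses $E_{1-b}$. Use two copies of Grow to record the parity $b$ of the last index. Appending $y$ replaces $E_b$ by $\lambda f.\,E_b\,f\lor(f\,l\land f\,y)$. The proofs of Lemma 9 and Proposition 11 now apply unchanged. ∎

### B. Monadic HoCHC

**Definition 23.** 𝒜 is *well-structured* if the following holds for every finite set $K$ of colours. For every infinite sequence $U_0,U_1,\dots$ of finite subsets of $A\times K$, there are $i<j$ and an endomorphism $g$ such that $(a,\kappa)\in U_i$ implies $(g(a),\kappa)\in U_j$.

**Lemma 24.** *The structures in Theorem 3 are well-structured.*

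We compute the least model symbolically. A value of a unary variable $f$ is a family of sets $P_{f,e}\subseteq A$. Here $e$ ranges over the finitely many tuples of values for its finite arguments, and the family is increasing in $e$.

Consider a predicate or formula whose parameters or free variables are monadic. A *description* of it assigns a positive existential first-order formula, possibly false, to each choice of values for its finite variables. This formula uses Σ, the individual variables and set symbols $P_{f,e}$. It must give the correct truth value for all individuals and all increasing families.

**Lemma 25.** *Suppose that all parameter types are monadic.*

1. *From descriptions of the predicates in a monotone interpretation, one can compute a description of any formula with monadic free variables.*
2. *If the first-order theory of 𝒜 is decidable, then so is implication between descriptions.*

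**Theorem 26.** *If 𝒜 is well-structured and has a decidable first-order theory, then HoCHC(𝒜) with monadic parameter types is decidable. A description of the least model is computable.*

*Proof.* Let $\mathcal B_0$ interpret every predicate by ⊥, and put $\mathcal B_{n+1}=T_\Pi(\mathcal B_n)$. By Lemma 25, we can compute descriptions of this increasing sequence and detect when it becomes stationary. We then have the least model and can evaluate the goal.

Suppose that it never becomes stationary. Then there are a predicate $R$ and values for its finite parameters with the following property. For infinitely many $n$, some remaining arguments $(\bar x_n,\bar P_n)$ make $R$ true in $\mathcal B_{n+1}$ and false in $\mathcal B_n$.

Intersect all sets in $\bar P_n$ with a finite set containing $\bar x_n$ and the existential witnesses for the description in $\mathcal B_{n+1}$. The families remain increasing, and both truth values are unchanged. Regard the result as a finite coloured set $U_n$, with one colour for each individual parameter and one for each set symbol.

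By well-structuredness, an endomorphism maps $U_n$ into $U_{n'}$ for some $n<n'$. Endomorphisms preserve positive existential formulas, so $R$ is true at $(\bar x_{n'},\bar P_{n'})$ in $\mathcal B_{n+1}$. It is then also true there in $\mathcal B_{n'}$, a contradiction. ∎

**Proposition 27.** *Over the structures in Theorem 3, HoCHC with parameter types ι and $\iota\to o$ is not primitive recursive.*

*Proof.* Consider nondeterministic counter machines with increments, resets, and decrements that block at zero. Their control-state reachability problem is not primitive recursive [9].

Use one predicate $K_q$ per state, with one parameter $f:\iota\to o$ per counter. For the target state, the right-hand side is true. Otherwise it is the disjunction, over the transitions from $q$, of the formulas below, where $q'$ is the state entered.

$$
\begin{array}{ll}
\text{increment:}&\exists y.\ K_{q'}[f:=\lambda x.\,f\,x\lor x=y]\\
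\text{decrement:}&\exists y.\ f\,y\land K_{q'}[f:=\lambda x.\,f\,x\land x\ne y]\\
\text{reset:}&K_{q'}[f:=\bot]
\end{array}
$$

The goal calls the initial state with empty sets. Apply Lemma 5 to the calls at finite sets. Choosing a fresh element at each increment simulates any run, with cardinalities as counter values. Conversely, the transitions along any path of calls form a run whose counters are at least the cardinalities. ∎

*Proof of Theorem 3.* Each structure has the apartness ≠ and a decidable first-order theory. Combine Propositions 22 and 27, Lemma 24 and Theorem 26. ∎

By Corollary 12 and Proposition 22, no ω-categorical theory admits a larger decidable closed set of types unless it is essentially finite.

## VII. Related Work

**a) Decidable Fragments of HoCHC.** The closest work is [2], from which we take Theorem 4 and the finite-domain method of Proposition 8. Initial limit Datalog [10] obtains decidability over infinite theories by restricting both the types and the predicates, which must be upward closed. It is also shown there that removing the type restriction gives undecidability. Higher-order MSL constraints [11] restrict the shape of clauses over trees. Restrictions on predicates and clause shapes are outside our classification, which varies only the constraints and the parameter types.

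**b) First-order Constraints.** Undecidability of first-order Horn clauses over full linear arithmetic is classical [12]. Decidability holds for gap-order constraints [13] and periodicity constraints [14]. Theorem 3 shows how far these positive results extend to higher types.

**c) Automata over Infinite Alphabets.** Murawski, Ramsay and Tzevelekos [15] proved that higher-order storage makes reachability for pushdown register automata undecidable. Proposition 11 is an analogue for Horn clauses. Theorem 26 follows the saturation method for well-structured systems [16]. Well-quasi-orders on coloured data have been used for alternating register automata [17] and nets with data [18].

**d) Counting with Higher Types.** Exponentially larger counters at successive types appear in Jones [4], in higher-order Datalog [5], and recently in the generated first-order theories of Jin and Mathur [19]. Kop and Simonsen [20] showed that nondeterminism lets cons-free programs reach all elementary complexities at bounded order. In these works a given finite input determines the workspace. The new step in Sec. IV is to use the result of the computation to enlarge that workspace.

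**e) Cores.** Incompressible structures are related to cores of constraint satisfaction problems, which Bodirsky [21] studied in the ω-categorical case. Irreflexive positive formulas, as in Definition 10, are a familiar means of detecting unboundedness in positive model theory; compare [22].

## VIII. Conclusion and Future Directions

For ordered arithmetic and for ω-categorical theories, unrestricted HoCHC is decidable exactly when the background structure can be replaced by a finite one. Over equality, dense order and gap-order constraints, decidability is recovered exactly at monadic types.

**Future work.** Our results leave three questions open. First, the arithmetic dichotomy assumes that ≤ is available, and we do not know whether this is necessary. Second, we have not characterised all theories for which monadic HoCHC is decidable. Third, essential finiteness of an ordered arithmetic theory is semi-decidable by the proof of Corollary 19, but we do not know whether it is decidable.

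## Appendix

### A. Supplementary Materials for Sec. II

**Clauses and programs.** Clauses give a program by collecting the bodies for each head and quantifying their local variables, as in [2].

Conversely, replace each $\exists_\rho$ at a relational type by $\lambda p.\,p\,\top$, which is correct by monotonicity. Then pass to η-long β-normal form. If all parameter types lie in a closed set $T$, so do the types of all remaining variables and of all arguments of predicates and variables.

Working from the inside out, replace each relational argument $\lambda\bar y.\,F$, with free variables $\bar x$, by $R\,\bar x$. Here $R$ is a new predicate with equation $R\,\bar x\,\bar y=F$. This preserves the least values of the original predicates and keeps parameter types in $T$. Prenex and disjunctive normal forms now give clauses.

*Proof of Lemma 5.* The least model is a fixed point, so truth propagates backwards along every path to $V_0$.

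For the converse, the auxiliary equations are independent of the main predicates. The least model is therefore obtained by fixing the auxiliary predicates at their least values and iterating the main equations from ⊥. By transfinite induction, a call that cannot reach $V_0$ is false at every stage. At a successor stage this follows from the hypothesis, since none of its successors reaches $V_0$. At a limit stage it follows because joins are pointwise. ∎

### B. Supplementary Materials for Sec. VI

*Proof of Lemma 24.* For (ℕ; ≠), count the elements carrying each non-empty set of colours. Dickson's lemma gives $i<j$ for which all counts are non-decreasing. The resulting injection extends to a permutation.

For ℚ, record the colours of the constants. In each open interval determined by the constants, read the coloured points as a word of colour sets. Higman's lemma gives $i<j$ with the same colours at the constants and a subword embedding in each interval. These embeddings extend to an order automorphism fixing the constants.

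For ℤ, let $c$ bound the absolute values of the numerals, and let $p$ be a common multiple of the moduli. A map $g$ is an endomorphism provided that it fixes $[-c,c]$ and that $g(x)-x$ is non-decreasing and divisible by $p$.

Cut each side of $[-c,c]$ into consecutive blocks of length $p$. Read outwards up to the last coloured block, and let each block's colouring be a letter. Uncoloured blocks count as letters too. A coloured set then gives a central pattern and two words over a finite alphabet.

Higman's lemma gives $i<j$ with the same central pattern and subword embeddings on both sides. Translate each block to the position given by its embedding. Translate all further blocks by the last offset used on that side, or by zero if there is none. The resulting map has the required form. ∎

*Proof of Lemma 25.* (1) Eliminate $\exists_\rho$ and normalise as in Appendix A. We argue by induction on the normal formula, for all values of its finite variables at once. Conjunction, disjunction, $\exists_\iota$ and Σ-atoms are immediate.

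The remaining case is $H\,M_1\cdots M_n$, where $H$ is a predicate, a finite variable or a unary variable. Each $M_i$ is an individual variable or has the form $\lambda\bar y.\,F_i$, with $\bar y$ of finite types or of type ι. The induction hypothesis describes $F_i$.

Let $I$ index the arguments of finite type. For $i\in I$ and a value $d$ of that type, $d$ is pointwise below $M_i$ exactly when $F_i[\bar y:=e]$ holds for all $e$ with $d(e)=1$. This is a finite conjunction, which we write $[d\sqsubseteq M_i]$. By monotonicity,

$$H\,\bar M\iff\bigvee_{(d_i)_{i\in I}}\Big(\bigwedge_{i\in I}[d_i\sqsubseteq M_i]\ \land\ H\,\bar M[M_i:=d_i]_{i\in I}\Big).$$

If $H$ is a finite variable, the last conjunct is a constant. If $H$ is a unary variable, it is an atom $P_{H,\bar d}(x)$. If $H$ is a predicate, take its description at $\bar d$, substitute the individual arguments, and replace each set symbol by the description of the corresponding unary argument. The substituted families are increasing, because terms denote monotone functions. All the resulting formulas are positive existential.

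(2) To decide whether ψ implies ψ′, write ψ as a disjunction of formulas $\exists\bar y.\ \theta\land\chi$. Here θ is a conjunction of Σ-atoms and χ is a conjunction of set atoms.

For given individuals, the least increasing families satisfying χ put into $P_{f,e}$ exactly those $y$ for which χ contains $P_{f,e'}(y)$ with $e'\sqsubseteq e$. These sets are defined by finite disjunctions of equalities. Substitute them into ψ′ to obtain ψ″.

Since ψ′ is positive, the disjunct implies ψ′ exactly when 𝒜 satisfies the universal closure of $\theta\to\psi''$. This is a first-order Σ-sentence. ∎
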